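# Connection data of $q$-$\mathrm P_{\mathrm V}$ under all Bäcklund transformations, and del Pezzo compactifications of $q$-Painlevé surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ormerod showed that the translational Bäcklund transformations of $q$-$\mathrm P_{\mathrm V}$ are connection preserving deformations of Murata's linear problem. He left two generators of the symmetry group unexplained. We prove that, for non-resonant parameters, the connection data map the initial value space biholomorphically onto the complement of an elliptic curve in $\overline{M}_{0,5}$. Every element of the extended affine Weyl group acts by permuting the five marked points, and the connection preserving elements are exactly the translations. The proof rests on a theorem about all $q$-Painlevé surfaces with $|q|\ne1$: the initial value space is biholomorphic to a weak del Pezzo surface minus a smooth anticanonical curve, compatibly with all Bäcklund transformations.

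## 1. Introduction

### 1.1. Known results

Ormerod [O] studied Murata's linear problem [M] for the $q$-Painlevé equation of type $A_4^{(1)}$. He proved that every translational Bäcklund transformation is a connection preserving deformation. Three simple reflections merely relabel the local data. He asked how the fourth reflection and the Dynkin diagram automorphism are related to the linear problem and its connection data.

Later work has gone in three directions.

* Symmetries that are not gauge transformations have been realised by integral transforms of the linear equation, for $q$-$\mathrm P_{\mathrm{VI}}$ in [STT] and for symmetry type $E_8^{(1)}$ in [N]. Adachi and Nobukawa [AN] constructed a $q$-Laplace type transformation of Murata's system.
* Spaces of connection data have been determined for Fuchsian linear problems of $q$-$\mathrm P_{\mathrm{IV}}$ [JR1] and $q$-$\mathrm P_{\mathrm{VI}}$ [ORS, JR2]. For $q$-$\mathrm P_{\mathrm{VI}}$ the space is generically a quartic del Pezzo surface minus a smooth genus one curve [JMR]. Determining these spaces for the other discrete Painlevé equations is raised as a problem in [MNR].
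* For the differential equations $\mathrm P_{\mathrm{VI}}$, $\mathrm P_{\mathrm{IV}}$ and $\mathrm P_{\mathrm{II}}$, the action of the Bäcklund group on monodromy data is known [IIS, RS].

To my knowledge, neither the space of connection data of Murata's problem, which is irregular at infinity, nor the action of the two missing symmetries on it was known. Theorem 1 determines both. Theorem 2 gives the underlying geometric statement for every multiplicative type in Sakai's classification [Sa].

### 1.2. The theorem for $q$-$\mathrm P_{\mathrm V}$

Fix $0<|q|<1$. Put $E=\mathbb C^*/q^{\mathbb Z}$ and $\theta(x)=(x,q/x;q)_\infty$. For $a\in(\mathbb C^*)^5$ let
$$m=a_1a_2a_3,\qquad \kappa=\frac{a_4a_5}{m},\qquad \Delta(x)=\kappa(a_1-x)(a_2-x)(a_3-x).$$
Call $a$ *non-resonant* if $a_1,\dots,a_5$ are distinct in $E$. The linear problem is
$$\Psi(qx)=A(x)\Psi(x),\qquad A(x)=A_0+A_1x+\operatorname{diag}(0,\kappa)x^2,\qquad \det A=\Delta, \tag{1}$$
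where $A_0$ has eigenvalues $a_4,a_5$. In the notation of [O], $\kappa_2=\kappa$ and $(\lambda_2,\lambda_1)=(a_4,a_5)$, and $A$ has been scaled so that $\kappa_1=-1$.

We use the coordinates defined by $A_{12}(y)=0$ and $z=A_{11}(y)$. The variable called $z$ in [O] is our $-(y-a_1)(y-a_2)/z$. Sakai's initial value space $U_a$ consists of the torus of the $(y,z)$ and seven affine lines; see §3.1.

The Bäcklund transformations have the following generators. The reflection $s_i$, for $1\le i\le4$, exchanges $a_i$ and $a_{i+1}$. The reflections $s_1,s_2,s_4$ fix $y$ and $z$, while
$$s_3:\quad y'=\frac{a_4\,y\,(y+z-a_3)}{a_4y+a_3z-a_3a_4},\qquad z'=\frac{a_3\,z\,(y+z-a_4)}{a_4y+a_3z-a_3a_4}.$$
A rotation of the Dynkin diagram is
$$\varrho:\quad a'=(a_3,a_4,a_5,qa_1,qa_2),\qquad y'=\frac{a_3z}{a_3-y},\qquad z'=\frac{q(y'-a_4)(y'-a_5)}{\kappa a_3y}.$$
Together with the central scaling $(a,y,z)\mapsto(qa,qy,qz)$, these generate the extended affine Weyl group $\widetilde W=\mathbb Z^5\rtimes S_5$. We keep $q$ fixed, so diagram reflections that invert $q$ are not included. The generators $s_3$ and $\varrho$ are those missing in [O]. For $g\in\widetilde W$, define $\sigma_g\in S_5$ by $(ga)_{\sigma_g(i)}\in q^{\mathbb Z}a_i$.

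For $j\in\{4,5\}$ there is an entire row vector $\ell_j$ with $\ell_j(0)\neq0$, and there is a column vector $r$ holomorphic on $\mathbb P^1\setminus\{0\}$ with $r(\infty)\ne0$, such that
$$\ell_j(qx)A(x)=a_{9-j}\,\ell_j(x),\qquad A(x)r(x)=\kappa x^2\,r(qx). \tag{2}$$
Each is unique up to scale. Put $c_j=\ell_j r$. Up to explicit theta factors, $c_4$ and $c_5$ form a column of the inverse connection matrix of [O]. Define
$$\xi_j=\frac{\theta(a_3/a_2)\,\theta(a_j/a_1)}{\theta(a_1/a_2)\,\theta(a_j/a_3)}\cdot\frac{c_j(a_1)}{c_j(a_3)},\qquad \mathrm{RH}_a=(0,1,\infty,\xi_4,\xi_5). \tag{3}$$
We regard $\mathrm{RH}_a$ as a point of $\overline M_{0,5}$, the moduli space of stable configurations of five labelled points on $\mathbb P^1$.

**Theorem 1.** *Let $a$ be non-resonant.*

1. *The map $\mathrm{RH}_a$ extends to a biholomorphism $U_a\to\overline M_{0,5}\setminus E_a$. Here $E_a\cong E$ is the smooth anticanonical curve obtained by substituting $c_j(x)=\theta(x/s)\theta(xsa_j/m)$, $s\in E$, in (3).*
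2. *For every $g\in\widetilde W$,*
$$\mathrm{RH}_{ga}\circ g=\sigma_g\circ\mathrm{RH}_a,$$
*where $\sigma_g$ gives the $i$-th marked point the label $\sigma_g(i)$. In particular,*
$$s_3:(\xi_4,\xi_5)\mapsto\Big(1-\xi_4,\ \frac{\xi_5(1-\xi_4)}{\xi_5-\xi_4}\Big),\qquad \varrho:(\xi_4,\xi_5)\mapsto\Big(\frac{\xi_5-\xi_4}{\xi_5},\ \frac{\xi_5-\xi_4}{\xi_5-1}\Big).$$
3. *An element of $\widetilde W$ preserves the connection data (3) if and only if it is a translation. Moreover, if $a_i'\in q^{\mathbb Z}a_i$ for all $i$ and $\mathrm{RH}_{a'}(P')=\mathrm{RH}_a(P)$, then $P'$ is the image of $P$ under the translation taking $a$ to $a'$.*

The invariance proved in [O] corresponds to the case $\sigma_g=1$ of part 2.

### 1.3. The theorem for all multiplicative types

A *Sakai pair* $(X,D)$ is a smooth projective rational surface $X$ with a cycle $D\in|-K_X|$ of $d$ rational curves $D_n$ such that $D\cdot D_n=0$ for all $n$. For $d=1$, $D$ is a nodal curve. These are the surfaces of multiplicative type in [Sa], and $U=X\setminus D$ is the initial value space.

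The conormal bundle of $D$ has degree zero on each component. It therefore has a canonical flat structure: the flat sections are those which extend, on each branch, to the normalised component. Its holonomy is $q^{\pm1}$, where $q$ is the step of the equation.

Let $Q\subset\operatorname{Pic}X$ be the orthogonal complement of the $D_n$; this is the symmetry lattice. Let $\omega$ be the $2$-form with polar divisor $D$, normalised as in §2.4. Put $\Lambda=1+\big|\log\|s_D\|\big|$, where $s_D$ is a section defining $D$ and the norm comes from any smooth metric.

**Theorem 2.** *Let $(X,D)$ be a Sakai pair with holonomy $q^{\pm1}$, where $|q|<1$. Then the complex manifold $U$ has a compactification $Y=U\sqcup E$ in which $Y$ is a weak del Pezzo surface of degree $d$ and $E=\mathbb C^*/q^{\mathbb Z}$ is the polar divisor of $\omega$. It has the following properties.*

* *(a) For every isomorphism $(X,D)\to(X',D')$, the induced map $U\to U'$ extends to an isomorphism $Y\to Y'$.*
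* *(b) A holomorphic function $f$ on $U$ is regular on the algebraic variety $Y\setminus E$ if and only if $\log|f|\le C\Lambda^2$ for some $C$. It suffices that such a bound hold near all but finitely many points of one component of $D$.*
* *(c) There is a canonical isometry $Q/\mathbb ZD\cong K_Y^\perp$. Under it, the period map of $(Y,E)$ is the period map of $(X,D)$ modulo $q^{\mathbb Z}$.*
* *(d) Suppose that $Y$ is not $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or $\mathbb F_2$, which is automatic for $d\le7$. Then the extension in (a) is the only isomorphism $Y\to Y'$ that respects $\omega$ and induces the given map $Q/\mathbb ZD\to Q'/\mathbb ZD'$.*

Bäcklund transformations are isomorphisms of Sakai pairs. By (d), their action on the del Pezzo side is determined by their linear part, which lies in a finite group. Translations act trivially on $Q/\mathbb ZD$, so they induce the canonical identification of marked del Pezzo surfaces. This is an intrinsic form of connection preservation. It needs no Lax pair and no genericity assumption, and it includes the symmetry types $E_6^{(1)},E_7^{(1)},E_8^{(1)}$. We identify $Y\setminus E$ with the connection data of a specific Lax pair only for $q$-$\mathrm P_{\mathrm V}$.

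The construction was suggested by parabolic Inoue surfaces, in which a cycle of rational curves compactifies a line bundle over an elliptic curve; see [En]. Related ideas, with an elliptic curve in place of $D$, appear in [AD] and [R, §13.3].

## 2. Proof of Theorem 2

We construct holomorphic punctured discs that wind around the cycle $D$ infinitely often as they approach it. The curve $E$ will be the set of their missing centres.

### 2.1. Charts along $D$

Let $\mathcal I$ be the ideal sheaf of $D$. On $\mathbb C^2$ we use coordinates $(u,v)$ and put $t=uv$. Where $t\ne0$ we also use $(t,u)$ as coordinates.

**Lemma 3.** *There are $p$ with $p^d=q$, a number $\varepsilon_0>0$, and local biholomorphisms*
$$j_n:\{|u|<5,\ |v|<5,\ |t|<\varepsilon_0\}\to X\qquad(n\in\mathbb Z,\ j_{n+d}=j_n)$$
*with $j_n^{-1}(D)=\{t=0\}$ and the following properties.*

* *(i) The classes of $p^{-n}t$ in $\mathcal I/\mathcal I^2$ are branches of one multivalued flat section.*
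* *(ii) Near $\{u=0,\ \frac14\le|v|\le4\}$ we have $j_n=j_{n+1}\circ G_n$, where*
$$G_n(t,u)=\big(p\,t\,e^{\alpha_n},\ t^{-1}u\,e^{\beta_n}\big)$$
*and $\alpha_n,\beta_n$ are holomorphic functions of $(u,v)$ vanishing on $u=0$.*
* *(iii) The sets $j_n(\{|u|,|v|<\frac54\})$ cover $D$. Suppose that $P,P'$ have $|u|,|v|\le2$ and $|t|$ sufficiently small, and that $j_n(P)=j_k(P')$. Then, with congruences modulo $d$, either $k\equiv n$ and $P'=P$, or $k\equiv n+1$ and $P'=G_n(P)$, or $n\equiv k+1$ and $P=G_k(P')$.*

*Proof.* Orient $D$. On the normalisation of $D_n$ choose a coordinate $x_n$ that is $0$ at the incoming node and $\infty$ at the outgoing node. Map the cross $C_n=\{uv=0\}\subset\mathbb C^2$ to $D$ by setting $u=1/x_{n-1}$ on one axis and $v=x_n$ on the other. This is an open embedding if $d\ge2$. If $d=1$, it becomes one after lifting to an unramified double cover of a neighbourhood of $D$, and we construct the chart there.

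Any local extensions of $u,v$ to the surface are coordinates at the node. Let $\mathbf t_n$ be the flat section of $\mathcal I/\mathcal I^2$ on $C_n$ that agrees with the class $[uv]$ at the node. Along $D_n$ we have $\mathbf t_{n+1}=p_n\mathbf t_n$ with $p_n$ constant. Choose the orientation so that $p_1\cdots p_d=q$.

Rescaling $x_n$ by $b_n$ multiplies $p_n$ by $b_{n+1}b_{n-1}/b_n^2$. The cyclic second difference operator maps $\mathbb C^d$ onto the vectors with sum zero. Taking logarithms, we can therefore make all the $p_n$ equal to one number $p$.

A Stein subvariety has a Stein neighbourhood [Si]. Choose one, $W$, for $C_n$, with $W\cap D=C_n$. By Cartan's Theorem B, $u$ and $v$ extend to $W$. Then $[uv]=h\,\mathbf t_n$ with $h\in\mathcal O(C_n)$ and $h(0)=1$. Write $1-h=uh_1+vh_2$. Again by Theorem B, lift $h_1\mathbf t_n$ and $h_2\mathbf t_n$ to $f_1,f_2\in\mathcal I(W)$. After replacing $(u,v)$ by $(u+f_2,v+f_1)$, we have $[uv]=\mathbf t_n$.

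Since $\mathbf t_n$ vanishes nowhere, $(u,v)$ is a local biholomorphism at every point of $C_n$. It is injective on $C_n$, hence on a neighbourhood of any compact part of $C_n$. Let $j_n$ be its inverse.

Properties (i) and (ii) restate the relation $\mathbf t_{n+1}=p\,\mathbf t_n$ and the relation between the coordinates along $D_n$. Property (iii) is clear on the crosses themselves. It extends to small $|t|$ by compactness and the local injectivity of the $j_n$. ∎

### 2.2. A family of punctured discs

Let $\varepsilon<\min(1/4,|p|/2)$ be small. For $0<|\tau|<\varepsilon$, $w\in\mathbb C^*$ and $n\ge0$, put
$$t_n=p^n\tau,\qquad u_0=w,\qquad u_{n+1}=u_n/t_n,\qquad v_n=t_n/u_n=1/u_{n+1}.$$
The sets $\Omega_n=\{(\tau,w):|u_n|<2,\ |v_n|<2\}$ cover
$$\Omega=\{0<|\tau|<\varepsilon,\ 0<|w|<2\}.$$
Only consecutive sets meet, and $O_n=\Omega_n\cap\Omega_{n+1}$ is given by $\frac12<|u_{n+1}|<2$.

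**Lemma 4.** *If $\varepsilon$ is small enough, there are holomorphic maps $\psi_n=(\psi_n^1,\psi_n^2):\Omega_n\to\mathbb C^2$ with $|\psi_n|\le C|t_n|$, where $C$ is independent of $n$, such that the maps*
$$Z_n=\big(t_ne^{\psi_n^1},\ u_ne^{\psi_n^2}\big)\qquad\text{(in the coordinates $(t,u)$)}$$
*satisfy $Z_{n+1}=G_n\circ Z_n$ on $O_n$. Hence the maps $j_n\circ Z_n$ glue to a holomorphic map $\Phi:\Omega\to U$.*

*Proof.* Use the maximum norm on $\mathbb C^2$. We must solve
$$\psi_{n+1}-M\psi_n=h_n(\psi_n)\ \text{ on }O_n,\qquad M=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad h_n(\psi_n)=(\alpha_n,\beta_n)\circ Z_n. \tag{4}$$
By Lemma 3(ii) there is $C_0$ such that, for $|\psi|,|\psi'|\le\frac1{10}$,
$$|h_n(\psi)|\le C_0|t_n|,\qquad |h_n(\psi)-h_n(\psi')|\le C_0|t_n|\,|\psi-\psi'|. \tag{5}$$
For a sequence $f=(f_n)$ of holomorphic maps on the $O_n$, or on the $\Omega_n$, put $\|f\|=\sup_n\sup|f_n|/|t_n|$.

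We first solve the linear equation. Given $f$ on the $O_n$, split the Laurent series in $w$ as $f_k=f_k^++f_k^-$, where $f_k^+$ contains the positive powers. Cauchy's estimates on the fixed annulus $\frac12<|u_{k+1}|<2$ and the Schwarz lemma give an absolute constant $c$ with
$$|f_k^+|\le c\|f\|\,|t_k|\,|u_{k+1}|\quad(|u_{k+1}|<2),\qquad |f_k^-|\le c\|f\|\,|t_k|\quad(|u_{k+1}|>\tfrac12).$$
On $\Omega_n$ define
$$(Sf)_n=\sum_{0\le k<n}M^{n-1-k}f_k^+-\sum_{k\ge n}M^{n-1-k}f_k^-.$$
On this set $|u_{n-i}|\le2\varepsilon^i$, and also $\|M^i\|=1+|i|$. Therefore
$$|(Sf)_n|\le c\|f\|\,|t_n|\sum_{i\ge0}\Big(2(1+i)\,\varepsilon^i|p|^{-i-1}+(2+i)|p|^i\Big).$$
Thus $\|Sf\|\le C_1\|f\|$, with $C_1$ independent of $\varepsilon$. The sums telescope to give $(Sf)_{n+1}-M(Sf)_n=f_n$ on $O_n$.

Choose $\varepsilon$ with $C_0C_1\varepsilon\le\frac1{10}$. By (5), the map $\psi\mapsto S\,h(\psi)$ sends the ball $\|\psi\|\le C_0C_1$ to itself, with Lipschitz constant at most $C_0C_1\varepsilon$. Its fixed point solves (4). ∎

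### 2.3. Adding the elliptic curve

By Lemma 3(i), the locally defined maps $[p^{-n}t]$ to $E$ agree on overlaps up to factors $1+O(t)$. A partition of unity gives a neighbourhood $V$ of $D$ and a continuous map $\pi:V\setminus D\to E$ with
$$\pi\circ j_n=[\,p^{-n}t\,(1+o(1))\,]\qquad(t\to0,\ |u|,|v|\le4). \tag{6}$$
Topologise $Y=U\sqcup E$ as follows. The set $U$ is open. The basic neighbourhoods of $e\in E$ are the sets $W\cup(\pi^{-1}(W)\cap V')$, where $W\subset E$ is an open neighbourhood of $e$ and $V'\subset V$ is an open neighbourhood of $D$. Thus a sequence in $U$ tends to $e$ exactly when it approaches $D$ and its image under $\pi$ tends to $e$. The space $Y$ is Hausdorff, second countable and compact.

Put $\Phi(\tau,0)=[\tau]\in E$. This extension is continuous by (6) and Lemma 4. We claim that it is a local homeomorphism at each point $(\tau_0,0)$.

*Injectivity.* Let $N$ be a small disc in $\log\tau$ around $\tau_0$, whose closure lies in $0<|\tau|<\varepsilon$ and embeds in $E$. Put
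$$\Omega_n'=\{\tau\in N,\ |u_n|,|v_n|\le\tfrac32\}.$$
In the coordinates $(\log t_n,\log u_n)$ this set lifts to a convex set, on which $Z_n$ is the identity plus $\psi_n$. The map $\psi_n$ is $2\pi i$-periodic in $\log u_n$, and its derivative is $O(|p|^n)$ by Cauchy's estimates. So $Z_n$ is injective on $\Omega_n'$ for large $n$.

Suppose $\Phi(P)=\Phi(P')$, where both points have $\tau\in N$ and small $w\neq0$. Choose $n$ with $|u_n|,|v_n|\le1$ at $P$, and choose $k$ in the same way for $P'$. Both indices are large. By Lemma 3(iii), after possibly exchanging $P$ and $P'$, one of the following holds:

* $k\equiv n$ and $Z_k(P')=Z_n(P)$;
* $k\equiv n+1$ and $Z_k(P')=G_n(Z_n(P))$.

In the second case, comparing $u$-coordinates gives $|v_n(P)|=1-o(1)$. Then $P\in\Omega'_{n+1}$, and we are in the first case with $n+1$ in place of $n$.

In the first case, comparing $t$-coordinates gives $p^{k-n}\tau(P')/\tau(P)=1+o(1)$, with $p^{k-n}\in q^{\mathbb Z}$. The choice of $N$ forces $k=n$, and so $P=P'$. On $N\times\{0\}$ the map $\Phi$ is injective by the choice of $N$.

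*Openness.* Consider a sequence in $U$ tending to $[\tau_0]$. Write its terms as $j_n(P_i)$, where $P_i$ has $|u|,|v|<\frac54$ and $t(P_i)\to0$. By (6), we can choose $n=n_i$ within its residue class so that $p^{-n}t(P_i)\to\tau_0$. Then $n_i\to\infty$.

The point of $\Omega_n$ with $(t_n,u_n)=(t(P_i),u(P_i))$ is the centre of a ball in $\Omega_n$ whose radius, in logarithmic coordinates, is independent of $i$. On this ball $\psi_n$ and its derivative tend to zero. The contraction principle gives $(\tau_i,w_i)\in\Omega_n$ with $Z_n(\tau_i,w_i)=P_i$ and $(\tau_i,w_i)\to(\tau_0,0)$.

Hence $\Phi$ maps neighbourhoods of $(\tau_0,0)$ to neighbourhoods of $[\tau_0]$. This holds for every $\tau_0$. At nearby points with $w\ne0$, $\Phi$ is open because it is injective and holomorphic. The claim follows.

Use these local homeomorphisms as charts along $E$. Their transition maps are continuous, and holomorphic off $w=0$. By Riemann's extension theorem they are holomorphic. So $Y$ is a compact complex surface containing $U$, and $E\subset Y$ is a smooth curve with its usual complex structure.

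### 2.4. The surface $Y$ is weak del Pezzo

The residue of $\omega$ on $D_n$ is a constant multiple of $dx_n/x_n$. In view of Lemma 3(ii), we can normalise $\omega$ so that, for every $n$,
$$j_n^*\omega=(1+O(t))\,d\log t\wedge d\log u.$$
This normalisation depends only on the orientation of $D$, which is fixed by the condition $|q|<1$. The derivative estimate for $\psi_n$ gives
$$\Phi^*\omega=(1+o(1))\,\frac{d\tau}{\tau}\wedge\frac{dw}{w}\qquad(w\to0). \tag{7}$$
So $\omega$ has a simple pole along $E$, and $K_Y=-E$. In particular $p_g(Y)=0$.

The classes $D_n$ are linearly independent: the kernel of their intersection matrix is spanned by $D$, and $D\ne0$. The exact sequence
$$H_2(X)\to H_2(X,U)\cong H^2(D)\to H_1(U)\to H_1(X)=0$$
then gives $H_1(U,\mathbb Q)=0$. Hence $b_1(Y)=0$.

A compact complex surface with even $b_1$ has $b_1=2h^{0,1}$ [BHPV, IV.2], so $\chi(\mathcal O_Y)=1$. Since $K_X^2=0$, the Euler characteristics satisfy $e(X)=12$ and $e(Y)=e(U)=12-d$. Noether's formula gives $E^2=K_Y^2=d$.

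A compact complex surface carrying a line bundle of positive square is projective [BHPV, IV.6]. Finally, $-K_Y=E$ is irreducible with positive square, so it is nef and big. Thus $Y$ is a weak del Pezzo surface of degree $d$.

### 2.5. Properties (a)–(d)

**(a)** By (6), the topology of $Y$ depends only on the multivalued flat section. That section is unique up to a constant factor, which only translates the parametrisation of $E$. So an isomorphism of pairs induces a homeomorphism $Y\to Y'$. It is holomorphic off $E$, hence everywhere.

**(b)** Let $\tau\in N$ and $|u_n|,|v_n|\le1$. Since $w=u_nt_0\cdots t_{n-1}$, we have
$$\log\frac1{|w|}=\frac{n^2}2\log\frac1{|p|}+O(n),\qquad \Lambda\circ\Phi=n\log\frac1{|p|}+O(1). \tag{8}$$
So a function with a pole of finite order along $E$ satisfies the bound.

Conversely, suppose the bound holds near all but finitely many points of a component. We may take this component to be the $u$-axis of $j_0$. Choose $\rho\in(\frac12,1)$ so that the circle $j_0(\{v=0,\ |u|=\rho\})$ avoids the exceptional points. By compactness, the bound holds with a single constant on a neighbourhood of this circle.

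For large $n\equiv0\pmod d$ and each $\tau\in N$, the map $\Phi$ sends the circle $|u_n|=\rho$ into that neighbourhood. By (8), $|f\circ\Phi|\le|w|^{-k}$ on these circles, for an integer $k$ independent of $n$ and $\tau$. Their radii in the $w$-plane tend to zero. Cauchy's estimates show that the Laurent series of $f\circ\Phi$ has no terms below $w^{-k}$. So $f$ is meromorphic on the projective surface $Y$, and hence regular on $Y\setminus E$.

**(c)** By the exact sequences of $(X,U)$ and $(Y,U)$, the group $H_2(U,\mathbb Z)$ maps onto both $Q$ and $K_Y^\perp$. Both maps preserve intersection forms. The lattice $K_Y^\perp$ is nondegenerate because $K_Y^2>0$. The radical of $Q$ is $\mathbb ZD$; here $D$ is primitive because $X$ contains a $(-1)$-curve. So $Q/\mathbb ZD$ and $K_Y^\perp$ both equal $H_2(U,\mathbb Z)$ modulo its radical.

Both period maps are induced by
$$\Gamma\mapsto\exp\Big(\frac1{2\pi i}\int_\Gamma\omega\Big),\qquad \Gamma\in H_2(U,\mathbb Z).$$
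The kernel of $H_2(U)\to Q$ is generated by a torus near a node [L], on which this character is $1$. The kernel of $H_2(U)\to K_Y^\perp$ consists of tubes over cycles in $E$. By (7), the character maps this kernel onto $q^{\mathbb Z}$. This proves (c).

**(d)** Let $\varphi$ be an automorphism of $Y$ that preserves $\omega$ and acts trivially on $K_Y^\perp$. It fixes $K_Y$, so it acts trivially on $\operatorname{Pic}Y$. It preserves the residue of $\omega$, so it acts on $E$ by a translation.

By the classification of weak del Pezzo surfaces [D, §8.1], $Y$ is a nontrivial iterated blow-up of $\mathbb P^2$. Any $(-1)$-curve is preserved by $\varphi$ and meets $E$ exactly once, so the translation is trivial. Moreover, $\varphi$ descends to $\mathbb P^2$, where it fixes a smooth cubic pointwise. Hence $\varphi$ is the identity. This completes the proof of Theorem 2. ∎

## 3. Proof of Theorem 1

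From now on $a$ is non-resonant.

### 3.1. The initial value space

Take the smooth toric compactification of the $(y,z)$-torus with the five rays in the table below. The ray $(\alpha,\beta)$ stands for the divisor along which $y$ and $z$ have orders $\alpha$ and $\beta$. Let $X_a$ be its blow-up at the seven listed points.

| ray | self-intersection | points blown up |
|---|---|---|
| $(1,0)$ | $0$ | $z=a_4,\ a_5$ |
| $(0,1)$ | $1$ | $y=a_1,\ a_2,\ a_3$ |
| $(-1,-1)$ | $-1$ | $z/y=-1$ |
| $(-1,-2)$ | $-1$ | $z/y^2=\kappa/q$ |
| $(0,-1)$ | $-2$ | none |

The strict transform $D$ of the toric boundary is a pentagon of $(-2)$-curves. So $(X_a,D)$ is a Sakai pair of type $A_4^{(1)}$, and $U_a=X_a\setminus D$. Put
$$H_0(y,z)=z^2-(\kappa y^2+a_4+a_5)z+\Delta(y).$$
Then $H_0/(yz)$ is an anticanonical section of the toric surface. Its zeros on the boundary are the seven listed points, except that $\kappa/q$ is replaced by $\kappa$. Hence $\mathcal O_D(D)$ is the class of a difference of two points on one component, with coordinate ratio $q$. Its holonomy is $q^{\pm1}$. Theorem 2 gives a compactification $Y_a$ of $U_a$ of degree $5$, and hence of Picard rank $5$.

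Each $g\in\widetilde W$ is an isomorphism of pairs $(X_a,D)\to(X_{ga},D)$ [Sa]. In our coordinates, $s_3$ is the quadratic Cremona map centred at $(a_3,0)$, $(0,a_4)$ and the point $z/y=-1$ at infinity. Up to a monomial change of coordinates, $\varrho$ is the composite of the elementary transformations centred at $(a_3,0)$, $(0,a_4)$ and $(0,a_5)$.

Put $\eta=1/y$, $\zeta=z/y^2$ and
$$H_\infty(\eta,\zeta)=q\zeta^2-\big(\kappa+(a_4+a_5)\eta^2\big)\zeta+\eta^4\Delta(1/\eta).$$
The open sets $\{y\ne\infty\}$ and $\{y\ne0\}$ of $U_a$ are the following surfaces in $\mathbb C^3$:
$$U^0=\{yz\delta=H_0(y,z)\},\qquad U^\infty=\{\eta\zeta\delta'=H_\infty(\eta,\zeta)\}. \tag{9}$$
Indeed, $\delta$ and $\delta'$ have simple poles along the relevant boundary divisors, with residues that vanish simply and exactly at the blown-up points. So (9) gives the usual blow-up charts. Near $\eta=\zeta=0$, use the toric coordinates $\eta$ and $\zeta/\eta$; the second equation shows that $\zeta/\eta$ is regular there, with value $-1$. On the overlap, $\delta'=\delta+(q-1)z/y$.

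### 3.2. A linear problem at every point of $U_a$

To cover all of $U_a$ we enlarge the normal form (1). Let $\mathcal A$ be the set of polynomial matrices $A$ with $\det A=\Delta$ and $\operatorname{tr}A(0)=a_4+a_5$ for which
$$B(x)=(\kappa x^2)^{-1}\operatorname{diag}(qx,1)\,A(x)\,\operatorname{diag}(x,1)^{-1}$$
is holomorphic at $\infty$ and $\Pi=B(\infty)$ has trace $1$. Since $\det B=O(1/x)$, the matrix $\Pi$ is a projector of rank one.

The set $\mathcal A$ contains the matrices (1). It is preserved by the gauge transformations
$$A\mapsto R(qx)A(x)R(x)^{-1},\qquad R=\begin{pmatrix}\rho_1&0\\ \gamma(x)&\rho_2\end{pmatrix},\qquad \rho_1,\rho_2\in\mathbb C^*,\quad \deg\gamma\le1. \tag{10}$$
Over $U^0$ and $U^\infty$ respectively, define
$$A^0=\begin{pmatrix}z&y-x\\ *&\kappa x^2+\delta x+a_4+a_5-z\end{pmatrix},\qquad A^\infty=\begin{pmatrix}\zeta x^2&1-\eta x\\ *&(\kappa-q\zeta)x^2+\delta'x+a_4+a_5\end{pmatrix},$$
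where $*=(A_{11}A_{22}-\Delta)/A_{12}$. By (9), the entry $*$ is a polynomial in $x$ of degree at most $3$, with coefficients polynomial in the chart coordinates. Both families lie in $\mathcal A$.

On the overlap, $A^0$ is carried to $A^\infty$ by (10) with
$$\rho_1=1/y,\qquad \rho_2=1,\qquad \gamma=z(x+y)/y^2.$$
A matrix (1) with coordinates $(y,z)$ in the torus is carried to $A^0$ by a constant gauge transformation (10).

**Lemma 5.** *Let $P(x)$ be a $2\times2$ matrix polynomial of degree at most $3$. Suppose that $P(0)$ has eigenvalues $1$ and $\mu$, with $q^k\mu\ne1$ for all $k\geq1$. Let $f_0$ be a row vector with $f_0P(0)=f_0$.*

*Then there is a unique entire row vector $f$ with $f(x)=f(qx)P(x)$ and $f(0)=f_0$. It depends holomorphically on parameters if $P$ and $f_0$ do. If $K\ge2$ bounds $f_0$ and the coefficients of $P$, then on any fixed disc*
$$\log|f(x)|\le C(\log K)^2,$$
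*where $C$ depends only on $q$, $\mu$ and the disc.*

*Proof.* The Taylor coefficients satisfy
$$f_k(I-q^kP_0)=\sum_{i=1}^{\min(k,3)}q^{k-i}f_{k-i}P_i.$$
The determinant of $I-q^kP_0$ is $(1-q^k)(1-q^k\mu)$. It is bounded away from zero for $k\ge1$, locally uniformly in $\mu$. So $\|(I-q^kP_0)^{-1}\|=O(K)$, and $|f_k|\le K(C'K^2)^k$ by induction.

The series therefore converges uniformly, and is bounded by $2K$, on $|x|\le(2C'K^2)^{-1}$. The functional equation extends it to $\mathbb C$. Reaching a fixed disc takes $O(\log K)$ steps, and each step costs a factor $O(K)$. ∎

For $A\in\mathcal A$, apply the lemma to $A/a_{9-j}$ and to $P(x)=B(1/(qx))^{\mathsf T}$. We obtain solutions $\ell_j$ and $r$ of (2). The condition at infinity is now that $\tilde r=\operatorname{diag}(x,1)\,r$ is holomorphic there, with $\tilde r(\infty)$ spanning the image of $\Pi$. Note that $B(x)\tilde r(x)=\tilde r(qx)$. For the matrices (1), these are the solutions of §1.2.

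### 3.3. The map to $\overline M_{0,5}$

By (2), $c_j=\ell_jr$ belongs to
$$V_j=\Big\{c\in\mathcal O(\mathbb C^*):\ c(qx)=\frac{m}{a_jx^2}\,c(x)\Big\}.$$
This is the two-dimensional space of sections of a line bundle of degree two on $E$. Its elements are the multiples of the functions $\theta(x/s)\theta(xsa_j/m)$.

**Lemma 6.** *Neither $c_4$ nor $c_5$ vanishes identically.*

*Proof.* Suppose $\ell_jr=0$. Then the line spanned by $r(x)$ depends meromorphically on $x$ at $0$ as well as on $\mathbb P^1\setminus\{0\}$, so it is rational. Write $r=\phi\,r_0$, where $r_0$ is a polynomial vector without zeros and $\phi$ is meromorphic on $\mathbb P^1\setminus\{0\}$. Then
$$A(x)r_0(x)=\nu(x)r_0(qx),\qquad \nu(x)=\kappa x^2\phi(qx)/\phi(x).$$
Completing $r_0$ to a unimodular polynomial matrix shows that $\nu$ is a polynomial dividing $\Delta$. At infinity, $\nu\sim\kappa q^kx^2$ for some $k\in\mathbb Z$. Hence $\nu=q^k\Delta(x)/(a_i-x)$ for some $i\le3$.

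Now $\nu(0)=q^ka_4a_5/a_i$ is an eigenvalue of $A(0)$, so it equals $a_4$ or $a_5$. This contradicts non-resonance. ∎

The conditions $c(a_i)=0$, for $i=1,2,3$, define three points of $\mathbb P(V_j)$. They are distinct by non-resonance. The function $\xi_j$ in (3) is the coordinate on $\mathbb P(V_j)$ that sends them to $0,1,\infty$.

The surface $\overline M_{0,5}$ is the quintic del Pezzo surface. It is the blow-up of $\mathbb P(V_4)\times\mathbb P(V_5)$ at the points $(0,0)$, $(1,1)$, $(\infty,\infty)$. So its points are the tuples
$$(c_4,c_5,T_1,T_2,T_3),\qquad 0\neq c_j\in V_j,\qquad T_i\subset\mathbb C^2\text{ a line containing }(c_4(a_i),c_5(a_i))^{\mathsf T},$$
modulo rescaling of the two components by $(\mathbb C^*)^2$.

Let $L$ be the matrix with rows $\ell_4,\ell_5$, and let $J=\operatorname{diag}(a_5,a_4)$. Then $L(qx)A(x)=JL(x)$ and $\det L(0)\ne0$. Hence
$$\det L(x)=\det L(0)\,(x/a_1,\,x/a_2,\,x/a_3;q)_\infty. \tag{11}$$
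These zeros are simple, so $T_i=\operatorname{im}L(a_i)$ is a line. The $T_i$ are analogues of the Tyurin data used for $q$-$\mathrm P_{\mathrm{VI}}$ in [ORS, JR2].

A gauge transformation (10) replaces $(L,r)$ by $(LR^{-1},Rr)$, which leaves the tuple $(c_4,c_5,T_1,T_2,T_3)$ unchanged. The initial vectors can be chosen locally holomorphically on $U_a$. We therefore obtain a holomorphic map
$$\mathrm{RH}_a:U_a\to\overline M_{0,5}$$
extending (3).

Next consider the curve $E_a$. The map $E\to\mathbb P(V_j)$, $s\mapsto[\theta(x/s)\theta(xsa_j/m)]$, is the quotient by the involution $s\mapsto m/(a_js)$. The involutions for $j=4$ and $j=5$ agree nowhere. So the product map embeds $E$ as a smooth curve of bidegree $(2,2)$, which passes through the three centres at $s=a_1,a_2,a_3$. Its strict transform $E_a$ is anticanonical.

Let $\Gamma_{kl}\subset\overline M_{0,5}$ be the $(-1)$-curve on which the marked points $k$ and $l$ collide. Then
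$$E_a\cap\Gamma_{kl}=\{s=m/(a_ka_l)\}. \tag{12}$$
For $k,l\le3$, the curve $\Gamma_{kl}$ is the exceptional curve over the remaining centre, which gives (12). For $k\le3<l$, it is the strict transform of a fibre, and (12) follows from the involution above. Finally, $\Gamma_{45}$ is the strict transform of the diagonal. The diagonal meets the $(2,2)$-curve in four points with product $m^2/(a_4a_5)$, and three of them are $a_1,a_2,a_3$.

### 3.4. Injectivity

**Lemma 7.** *The map $\mathrm{RH}_a$ is injective.*

*Proof.* Let $A,A'$ represent two points with the same image. After rescaling rows, $Lr=L'r'$ and $T_i=T_i'$. Put $R=L'^{-1}L$. Then
$$R(qx)A(x)=A'(x)R(x),\qquad Rr=r',$$
and $\det R$ is a nonzero constant by (11).

At a zero $x=q^{-k}a_i$ of (11), both $L$ and $L'$ have image $J^{-k}T_i$. The adjugate of $L'$ annihilates this line, and the zero of $\det L'$ is simple. So $R$ is entire.

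Put $\tilde R=\operatorname{diag}(x,1)R\operatorname{diag}(x,1)^{-1}$. Near $\infty$, complete each of $\tilde r$ and $\tilde r'$ to a holomorphic frame by adding a constant vector. In these frames $B$, $B'$ and $\tilde R$ become
$$\begin{pmatrix}1&\beta\\0&\epsilon\end{pmatrix},\qquad \begin{pmatrix}1&\beta'\\0&\epsilon'\end{pmatrix},\qquad \begin{pmatrix}1&b\\0&e\end{pmatrix}.$$
Here $\beta$ and $\beta'$ are bounded. Taking determinants shows that $\epsilon=O(1/x)$ and that $e$ is bounded. The upper right entry of $\tilde R(qx)B(x)=B'(x)\tilde R(x)$ reads
$$b(x)=\epsilon(x)\,b(qx)+\beta(x)-\beta'(x)e(x).$$
Thus $|b(x)|\le\frac12|b(qx)|+C$ for large $|x|$. Induction over successive annuli shows that $b$ is bounded. So $\tilde R$ is bounded at infinity.

By Liouville's theorem, $R$ has the form (10). Then $A'_{12}$ is proportional to $A_{12}$, so the two points have the same $y$. We may therefore take both matrices from the same chart. This forces $\rho_1=\rho_2$ and
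$$A_{11}-A'_{11}=\gamma A_{12}/\rho_2.$$
In $U^0$ the left side is constant. In $U^\infty$ it is a multiple of $x^2$. In either case $\gamma=0$, so $A=A'$. ∎

### 3.5. The connection data are rational on $Y_a$

**Lemma 8.** *The functions $\xi_4$ and $\xi_5$ are rational on $Y_a$.*

*Proof.* We write $\xi_5$ as a quotient of two holomorphic functions on $U_a$ to which Theorem 2(b) applies.

Normalise the solutions as follows. Let $\ell_j(0)$ be the first row of $A(0)-a_jI$, and let $\tilde r(\infty)$ be the second column of $\Pi$. Let $n_i$ be the first row of $A(a_i)$. All these vectors are nonzero on the torus. By (2), $\ell_j(a_i)$ lies in the row space of the rank one matrix $A(a_i)$. So on the torus we may write $\ell_j(a_i)=k_{ij}n_i$.

Under (10), the normalised vectors change by
$$\ell_j\mapsto\rho_1\ell_jR^{-1},\qquad n_i\mapsto\rho_1n_iR(a_i)^{-1},\qquad r\mapsto\rho_2^{-1}Rr.$$
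So the $k_{ij}$ are the same in the two charts, while $c_j^\infty=c_j^0/y$. For fixed $x\in\mathbb C^*$, define a function on the torus by
$$F(x)=\frac{z}{y^2}\,k_{14}k_{24}k_{35}\,c_5^0(x)=\frac{\zeta}{\eta}\,k_{14}k_{24}k_{35}\,c_5^\infty(x).$$
We check that it extends holomorphically across the seven lines. Each solution depends linearly on its initial vector.

* *The lines $y=a_i$, $z=0$.* Here $n_i=(z,\,y-a_i)$, so $zk_{ij}$ is the first entry of $\ell_j(a_i)$ and is holomorphic. The other two factors $k$ are holomorphic because their vectors $n$ do not vanish.
* *The lines $y=0$, $z=a_j$.* By (9), $(z-a_4)(z-a_5)$ is divisible by $y$. So $\ell_j(0)=(z-a_j,\,y)$ is divisible by $y$ near this line, and hence so is $\ell_j$. Each of $\ell_4,\ell_5$ occurs twice in $F$, which cancels the factor $y^{-2}$.
* *The two lines $\eta=0$.* The $k_{ij}$ are holomorphic because $n_i$ has second entry $1-\eta a_i$. We have $\kappa\,\tilde r(\infty)=(-q\eta,\ \kappa-q\zeta)^{\mathsf T}$. By (9), $\zeta(\kappa-q\zeta)$ is divisible by $\eta$. So $(\zeta/\eta)\,r$ is holomorphic.

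Thus $F(x)\in\mathcal O(U_a)$.

Now take a point of the component of $D$ with ray $(0,-1)$, at which $y\notin\{0,\infty,a_1,a_2,a_3\}$. Near this point $1/z$ is a local equation of $D$, so $\Lambda=\log|z|+O(1)$. By (9), $\delta=O(|z|)$. Hence the coefficients of $A^0$ and the initial vectors are $O(|z|^2)$. Lemma 5 gives $\log|F(x)|\le C\Lambda^2$ near the point. By Theorem 2(b), $F(x)$ is rational on $Y_a$.

By Lemma 7, $\mathrm{RH}_a$ is an open map. So no $c_j(a_i)$ vanishes identically on the torus, and therefore no $k_{ij}$ does. In particular $F(a_3)\not\equiv0$. Since $\xi_5$ is a constant multiple of $F(a_1)/F(a_3)$, it is rational on $Y_a$. Exchanging the indices $4$ and $5$ gives the same conclusion for $\xi_4$. ∎

### 3.6. End of the proof

**Part 1.** By Lemmas 7 and 8, $\mathrm{RH}_a$ defines a birational map $Y_a\dashrightarrow\overline M_{0,5}$. It contracts no curve meeting $U_a$, by injectivity. It does not contract $E$, because birational maps of smooth surfaces contract only rational curves.

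If a birational map of smooth projective surfaces contracts no curve, then its inverse is a morphism [Be, Lemma II.10]. Both surfaces have Picard rank $5$, so this morphism is an isomorphism. Thus $\mathrm{RH}_a$ extends to an isomorphism
$$Y_a\xrightarrow{\ \sim\ }\overline M_{0,5}. \tag{13}$$
In particular, the complement of $\mathrm{RH}_a(U_a)$ is an irreducible curve.

Let $s\notin q^{\mathbb Z}\{a_1,a_2,a_3\}$. For large $k$, the matrix $L(q^{-k}s)$ is invertible and $r(q^{-k}s)\ne0$. So $c_4$ and $c_5$ never have a common zero at $s$. The complement of $\mathrm{RH}_a(U_a)$ therefore contains infinitely many points of $E_a$, and so it equals $E_a$.

**Part 2.** By Theorem 2(a) and (13), the map $\mathrm{RH}_{ga}\circ g\circ\mathrm{RH}_a^{-1}$ extends to an automorphism of $\overline M_{0,5}$ that takes $E_a$ to $E_{ga}$. The automorphism group of this surface is $S_5$ [D, §8.5], so the extension is a permutation $\sigma'$.

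The induced automorphism of the curve $E$ has the form $s\mapsto s_0\,\iota(s)$, where $\iota$ is one of the finitely many group automorphisms of $E$. The permutation $\sigma'$ takes $\Gamma_{kl}$ to $\Gamma_{\sigma'(k)\sigma'(l)}$. Taking ratios of the points (12), and writing $\nu=\sigma_g^{-1}\sigma'$, we obtain
$$a_{\nu(k)}/a_{\nu(l)}=\iota(a_k/a_l)\quad\text{in }E,\qquad\text{for all }k\ne l. \tag{14}$$
If (14) held identically in $a$, then $\nu$ would preserve every pair $\{k,l\}$, which forces $\nu=1$. So each of the finitely many pairs $(\nu,\iota)$ with $\nu\ne1$ can occur only for $a$ in a proper closed analytic subset. Hence $\sigma'=\sigma_g$ for a dense set of parameters $a$.

Now fix any non-resonant $a$. At a general point $(y,z)$, both $\mathrm{RH}_{ga}\circ g$ and $\sigma_g\circ\mathrm{RH}_a$ depend continuously on the parameters, by Lemma 5. They therefore agree at this point, and by density they agree on all of $U_a$.

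The explicit formulas follow by moving the first three marked points back to $0,1,\infty$. For $s_3$ the relabelled configuration is $(0,1,\xi_4,\infty,\xi_5)$, and for $\varrho$ it is $(\infty,\xi_4,\xi_5,0,1)$.

**Part 3.** The group $S_5$ acts faithfully on $\overline M_{0,5}$, and the kernel of $g\mapsto\sigma_g$ is the translation lattice. This proves the first assertion. For the second, let $g$ be the translation with $ga=a'$. Part 2 gives
$$\mathrm{RH}_{a'}(gP)=\mathrm{RH}_a(P)=\mathrm{RH}_{a'}(P'),$$
so $P'=gP$ by injectivity. ∎
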